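\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}_\infty}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Magnetic fields with a singular zero set]{On the semiclassical Laplacian with magnetic field having an arbitrarily singular zero set}
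\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the leading behavior as $h\to0$ of every eigenvalue $\lambda_n(h)$ of the Neumann or Dirichlet magnetic Laplacian in a bounded domain of $\R^d$, with no assumption on the geometry of the zero set of the field. If the field and the boundary are real analytic and $k$ is the highest order of vanishing, then $h^{-(2k+2)/(k+2)}\lambda_n(h)$ converges at a power rate. The limit is given by polynomial model operators, which need not be the tangent ones. For smooth fields with zeros of finite order we compute the lower limit along any sequence, and we show that the limit can fail to exist. In the plane we give explicit constants and remainders. In particular, the energy of a cusp or a tacnode is that of a crossing of infinitely small angle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The magnetic Laplacian}
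Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set with smooth boundary, and $\bA$ is a smooth real $1$-form on $\overline\Omega$, extended smoothly to $\R^d$. The operator $\mathcal P_h=(-ih\nabla+\bA)^2$ is defined by the form
\[
\mathcal Q_h(u)=\int_\Omega|(-ih\nabla+\bA)u|^2\,\rd x
\]
on $H^1(\Omega)$ (Neumann) or on $H^1_0(\Omega)$ (Dirichlet). All our statements hold in both cases, and model operators carry the same boundary condition as $\mathcal P_h$. The eigenvalues, repeated according to multiplicity, are $\lambda_1(h)\le\lambda_2(h)\le\cdots$. The magnetic field is $\BB=\rd\bA$. For $d=2$ we identify it with the function $\partial_2A_1-\partial_1A_2$; its overall sign does not affect the spectrum.

\begin{ass}\label{ass}
The field $\BB$ has no zero of infinite order in $\overline\Omega$.
\end{ass}

This assumption is in force everywhere. It is automatic for an analytic field $\BB\not\equiv0$. Let $k\ge0$ be the highest order of vanishing of $\BB$, and let $\Sigma\subset\overline\Omega$ be the compact set where this order is attained. For $x\in\Sigma$, let $\BB^x$ be the homogeneous Taylor polynomial of degree $k$ at $x$. We put
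\[
\ell=h^{1/(k+2)},\qquad \kappa=\frac{2k+2}{k+2},\qquad \mu_n(\ell)=h^{-\kappa}\lambda_n(h).
\]

\subsection{Motivations and context}

\subsubsection{Overview of the literature}
The low eigenvalues of $\mathcal P_h$ govern the onset of superconductivity; see \cite{FH}. The study of vanishing fields goes back to Montgomery \cite{Mo}. Helffer and Mohamed \cite{HM96} considered fields comparable to a power of the distance to a submanifold or to a finite set. Finer results for regular zero sets are in \cite{HK,DR}, and zero curves reaching a Neumann boundary are treated in \cite{PK,Mi}.

Two works are closest to ours. Dauge, Miqueu and Raymond \cite{DMR} take $d=k=2$. They assume that $\Sigma$ is a finite set of interior points at which the Hessian of $\BB$ is non-degenerate and indefinite, and that the zero set is transverse to $\partial\Omega$. They prove
\begin{equation}\label{eq:DMR}
\lambda_n(h)=\Lambda_nh^{3/2}+\mathcal O(h^{7/4}),
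\end{equation}
where the $\Lambda_n$ are the eigenvalues of the tangent operators, whose fields are the $\BB^x$. They also obtain complete expansions.

Shen \cite{Sh1} shows, under Assumption \ref{ass} alone, that $\mu_1$ stays between two positive constants, and that $\limsup\mu_1\le\Theta$, where $\Theta$ is the infimum of the ground energies of the tangent operators. He proves $\mu_1\to\Theta$, with a remainder, under additional conditions on $\BB$, and he asks for lower bounds on $\liminf\mu_1$ in general.

\subsubsection{When the tangent operators are not enough}
Consider the cusp $\BB=t^2-s^3$. Its tangent field is $\tau^2$. At the point $(\sigma h^{1/6},0)$ and at the scale $h^{1/4}$, however, one sees the field $\tau^2-\sigma^3$, which has a lower energy for suitable $\sigma>0$. So the base point must be allowed to move with $h$. This leads to the following models.

\begin{nota}\label{nota:models}
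A \emph{model} is a pair $\fm=(P,\Pi)$. Here $P$ is a closed $2$-form with polynomial coefficients of degree at most $k$, and $\Pi$ is either $\R^d$ or a half-space $\{y\cdot\nn<r\}$ with $|\nn|=1$, $r\ge0$. We represent $\Pi$ by the point $\nn/(1+r)$ of the closed unit ball, and $\R^d$ by $0$. Models then form a closed subset of a finite-dimensional normed space. We write $|P|$ for the sum of the moduli of the coefficients of $P$.

With $\bA_P$ the potential of $P$ in the radial gauge, set
\[
q_\fm(v)=\int_\Pi|(-i\nabla+\bA_P)v|^2\,\rd y .
\]
We denote by $E_n(\fm_1,\dots,\fm_p)$ the $n$-th min-max value of $q_{\fm_1}\oplus\dots\oplus q_{\fm_p}$, equal to $+\infty$ if $p=0$, and we write $E=E_1$.

For $x\in\overline\Omega$, define the model $J_\ell(x)=(P_{x,\ell},\Pi_{x,\ell})$ by
\[
P_{x,\ell}(y)=\sum_{|\alpha|\le k}\ell^{|\alpha|-k}\,\frac{\partial^\alpha\BB(x)}{\alpha!}\,y^\alpha,\qquad
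\Pi_{x,\ell}=\{y\cdot\nn(x)<\dist(x,\partial\Omega)/\ell\}.
\]
Here $\nn(x)$ is the outer normal at the nearest boundary point. When $\dist(x,\partial\Omega)$ exceeds a small fixed constant, we set $\Pi_{x,\ell}=\R^d$ instead. For $x\in\Sigma$, the \emph{tangent model} is $\fm_x=(\BB^x,\Pi_x)=\lim_{\ell\to0}J_\ell(x)$.
\end{nota}

Limits of polynomial fields appear in the work of Helffer and Nourrigat on hypoellipticity \cite{HN} and in the description of the essential spectrum by Helffer and Mohamed \cite{HM88}. A related hierarchy of tangent problems is used for corner domains in \cite{BDP}.

\subsection{Semiclassical asymptotics of the magnetic eigenvalues}

\subsubsection{Smooth fields}
Let $\ell_j\to0$. We call $(\fm_1,\dots,\fm_p)$ a \emph{limit configuration} of $(\ell_j)$ if, along a subsequence, there are points $x^i_j\in\overline\Omega$ with
\[
J_{\ell_j}(x_j^i)\to\fm_i,\qquad |x_j^i-x_j^{i'}|/\ell_j\to\infty\quad(i\ne i').
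\]

\begin{thm}\label{thm:smooth}
For every $n\ge1$ and every sequence $\ell_j\to0$,
\[
\liminf_{j\to\infty}\mu_n(\ell_j)=\inf E_n(\fm_1,\dots,\fm_p)\in(0,\infty),
\]
where the infimum is over all limit configurations of $(\ell_j)$.
\end{thm}

In particular, $\liminf_{h\to0}h^{-\kappa}\lambda_1(h)$ is the infimum of $E(\fm)$ over all limits $\fm$ of models $J_\ell(x)$ with $\ell\to0$. This answers Shen's question for smooth domains. One would like to replace the lower limit by a limit, but this is impossible in general.

\begin{thm}\label{thm:counter}
There is a smooth field on the closed unit disc, with $k=2$ and $\Sigma=\{0\}$, such that for all $n\ge1$
\[
\liminf_{h\to0}h^{-3/2}\lambda_n(h)<0.57,\qquad \limsup_{h\to0}h^{-3/2}\lambda_n(h)\ge0.6 .
\]
\end{thm}

\subsubsection{Analytic fields}
For analytic data the limit always exists. Let $\Sigma_0$ consist of the isolated points of $\Sigma\cap\Omega$ and the isolated points of $\Sigma\cap\partial\Omega$. Put $\rho(x)=\min\{1,\dist(x,\Sigma_0)\}$ and
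\[
\cM=\big\{\lim J_{\ell_j}(x_j):\ \ell_j/\rho(x_j)\to0\big\},\qquad \Lambda_\infty=\inf_{\fm\in\cM}E(\fm),
\]
with $\inf\emptyset=+\infty$.

\begin{thm}\label{thm:analytic}
Suppose that $\partial\Omega$ is real analytic and that $\BB\not\equiv0$ is real analytic in a neighborhood of $\overline\Omega$. Then $\Sigma_0$ is finite, and for every $n\ge1$ there is $\delta>0$ such that
\[
\lambda_n(h)=\Lambda_nh^\kappa+\mathcal O(h^{\kappa+\delta}),\qquad
\Lambda_n=\min\big\{\Lambda_\infty,\ E_n\big((\fm_x)_{x\in\Sigma_0}\big)\big\}\in(0,\infty).
\]
\end{thm}

The set $\Sigma$ may have singularities of any kind and may meet the boundary in any way. By Corollary \ref{cor:double} below, $\Lambda_1$ can be smaller than $\Theta$, and no $\delta>0$ works for all analytic fields, even when $d=k=2$.

\subsection{Degenerate zeros in the plane}
For $d=2$ the new models are read off a Newton polygon.

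\begin{nota}\label{nota:newton}
Let $d=2$, $k\ge1$. A point $x\in\Sigma$ is \emph{degenerate} if $\BB^x=\beta t^k$ in suitable orthonormal coordinates $(s,t)$ centered at $x$. The equation $\partial_t^{k-1}\BB=0$ then defines a curve $\gamma_x=\{t=\phi(s)\}$ with $\phi(0)=\phi'(0)=0$. Write
\[
\BB(s,\phi(s)+t)=\sum_{j=0}^kb_j(s)t^{k-j}+\mathcal O(t^{k+1}).
\]
For $j\ge1$, let $o_j>j$ be the order of vanishing of $b_j$ at $0$. Set
\[
\nu=\min_{1\le j\le k}\frac{o_j}{j}\in(1,\infty],\qquad
F_x(\sigma,\tau)=\beta\tau^k+\sum_{j:\ o_j=j\nu<\infty}\frac{b_j^{(o_j)}(0)}{o_j!}\,\sigma^{o_j}\tau^{k-j}.
\]
With $D_\tau=-i\partial_\tau$ and $\sA(\sigma,\tau)=\int_0^\tau F_x(\sigma,\tau')\,\rd\tau'$, let
\begin{equation}\label{eq:S}
\rS(x)=\inf_{(\sigma,\xi)\in\R^2}\ \min\Spec\big(D_\tau^2+(\xi+\sA(\sigma,\tau))^2\big).
\end{equation}
If $\nu<\infty$, let $\delta(x)$ be the smallest positive number among $1/\nu$, $1-1/\nu$ and the $o_j/\nu-j$.
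\end{nota}

The next result does not require analyticity.

\begin{thm}\label{thm:plane}
Let $d=2$, $k\ge1$, and suppose that every degenerate point lies in $\Omega$ and has $\nu<\infty$. Then $\Sigma$ is finite, and $\mu_n(\ell)=\Lambda_n+\mathcal O(\ell^\delta)$ for every $n\ge1$, where
\[
\Lambda_n=\min\Big\{E_n\big((\fm_x)_{x\ \textup{non-degenerate}}\big),\ \min_{x\ \textup{degenerate}}\rS(x)\Big\}.
\]
Here $\delta$ is the least of the $\delta(x)$, and $\delta=1$ if there is no degenerate point.
\end{thm}

This contains \eqref{eq:DMR} with the same remainder. For analytic data, Proposition \ref{prop:boundary} makes the constant explicit in all the remaining planar cases with $k\geq1$.

To describe double points, let $\varrho(a,\xi)$ be the lowest eigenvalue of $D_\tau^2+(\xi+\tau^3/3-a\tau)^2$ on $\R$, and set
\[
\rS_0=\inf_{a\ge0,\ \xi\in\R}\varrho(a,\xi),\qquad \rS_1=\inf_{\xi\in\R}\varrho(0,\xi).
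\]
It is proved in \cite{DMR} that $\rS_0$ is the limit of the energy of a crossing whose angle tends to zero. The values $\rS_0\simeq0.494$ and $\rS_1\simeq0.661$ are found there numerically. We prove $\rS_0<\rS_1$ in Lemma \ref{lem:constants}.

\begin{cor}\label{cor:double}
Let $d=k=2$, $\Sigma=\{x\}\subset\Omega$ and $\BB^x=\beta t^2$. Suppose that $\BB|_{\gamma_x}$ vanishes at $x$ to a finite order $m$, necessarily $m\ge3$. Then for all $n\ge1$
\[
\lambda_n(h)=|\beta|^{1/2}\,\rS\,h^{3/2}+
\begin{cases}\mathcal O(h^{3/2+1/12}),&m=3,\\ \mathcal O(h^{3/2+1/(2m)}),&m\ge4,\end{cases}
\]
where $\rS=\rS_0$ if $\BB$ changes sign in every neighborhood of $x$, and $\rS=\rS_1$ otherwise. For each $m\ge4$ there is an analytic field for which the remainder cannot be improved.
\end{cor}

We do not prove that the remainder is optimal for $m=3$. Nor do we extend the complete expansions of \cite{DMR} to degenerate points.

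\subsection{Organization of the paper}
Section \ref{sec:2} contains the localization and comparison estimates. Theorems \ref{thm:smooth} and \ref{thm:analytic} are proved in Section \ref{sec:3}. Section \ref{sec:4} treats the plane and ends with the proof of Theorem \ref{thm:counter}.

\section{Lower bounds, decay and comparison with the models}\label{sec:2}

The numbers $\mu_n(\ell)$ are the eigenvalues of the form
\[
q_\ell(u)=h^{-\kappa}\mathcal Q_h(u)=\int_\Omega|(-i\ell\nabla+\ell^{-k-1}\bA)u|^2\,\rd x.
\]
In the variable $y$ defined by $x'=x+\ell y$, it is a magnetic form with $h=1$ and field
\begin{equation}\label{eq:taylor}
\ell^{-k}\BB(x+\ell y)=P_{x,\ell}(y)+\mathcal O(\ell|y|^{k+1}).
\end{equation}
This formula and the smoothness of $\partial\Omega$ give a rule for translating models. If $J_{\ell_j}(x_j)\to(P,\Pi)$ and $x_j'\in\overline\Omega$, then
\begin{equation}\label{eq:translate}
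(x_j'-x_j)/\ell_j\to y\quad\Longrightarrow\quad y\in\overline\Pi\ \text{ and }\ J_{\ell_j}(x_j')\to(P(y+\cdot),\Pi-y).
\end{equation}
Every $y\in\overline\Pi$ is obtained by taking for $x_j'$ the point of $\overline\Omega$ nearest to $x_j+\ell_jy$.

In what follows $\ell$ is small, $\cB(x,r)$ is a ball, and $\langle y\rangle=(1+|y|^2)^{1/2}$. We often use the localization formula: if $\sum\chi_i^2=1$, then
\begin{equation}\label{eq:IMS}
\sum_iq_\ell(\chi_iu)=q_\ell(u)+\ell^2\sum_i\|u\nabla\chi_i\|^2 .
\end{equation}

\subsection{Lower bound and Agmon estimates}
The first lemma is a form of inequalities in \cite{HM88,Sh1}; see \cite{HM96,Sh2} for related decay estimates. We include a proof.

\begin{lem}\label{lem:coercive}
We have $\mu_1(\ell)\ge c>0$. For each $L\ge1$ there is $K$ such that the set $Z_\ell=\{x\in\overline\Omega:|P_{x,\ell}|\le K\}$ contains $\Sigma$ and
\begin{equation}\label{eq:coercive}
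4L\,\|u\|^2_{L^2(\Omega\setminus Z_\ell)}\le q_\ell(u)\qquad(u\in H^1(\Omega)).
\end{equation}
Every eigenfunction $\psi$ of $q_\ell$ with eigenvalue at most $L$ satisfies
\begin{equation}\label{eq:agmon}
\int_\Omega e^{2\dist(x,Z_\ell)/\ell}\big(|\psi|^2+|(-i\ell\nabla+\ell^{-k-1}\bA)\psi|^2\big)\,\rd x\le C\|\psi\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Define $r=r(x)>0$ by $|r^2P_{x,\ell}(r\,\cdot)|=1$. By Assumption \ref{ass}, $|P_{x,\ell}|$ is bounded below, so $r\le C$. Outside $Z_\ell$ we have $r\le K^{-1/(k+2)}$, provided $K\ge1$.

Rescale $\cB(x,r\ell)$ to the unit ball, and let $U$ be the image of $\Omega\cap\cB(x,r\ell)$. The part of $\partial\Omega$ that is involved becomes a graph of slope $\mathcal O(\ell)$. Hence $U$ is star-shaped with respect to a ball $U'\subset U$ of radius $1/4$. The form $r^2q_\ell$ becomes a magnetic form whose field is a polynomial of norm one, up to $\mathcal O(\ell)$.

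The Neumann ground energy of a nonzero field on a ball is positive. Indeed, a solution of $(-i\nabla+\bA)v=0$ has constant modulus, and it forces $\rd\bA=0$ unless $v=0$. This energy is continuous in the field, so by compactness it is uniformly positive on $U'$. We now use the Poincar\'e inequality
\[
\|v\|^2_{L^2(U)}\le C\big(\|v\|^2_{L^2(U')}+\|\nabla|v|\|^2_{L^2(U)}\big)
\]
and the diamagnetic inequality. They give
\[
\int_{\Omega\cap\cB(x,r\ell)}|u|^2\le Cr^2\int_{\Omega\cap\cB(x,r\ell)}|(-i\ell\nabla+\ell^{-k-1}\bA)u|^2 ,
\]
with $C$ independent of $K$. Besicovitch's covering theorem, applied to $\Omega$ and to $\Omega\setminus Z_\ell$, yields $\mu_1\ge c$ and, for large $K$, \eqref{eq:coercive}.

Finally, let $W=\dist(\cdot,Z_\ell)/\ell$. Agmon's identity and \eqref{eq:coercive} give
\[
q_\ell(e^W\psi)\le(L+1)\|e^W\psi\|^2\le2L\|\psi\|^2+\tfrac12q_\ell(e^W\psi).
\]
Together with \eqref{eq:coercive}, this proves \eqref{eq:agmon}.
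\end{proof}

Note that $Z_\ell$ lies in any given neighborhood of $\Sigma$ once $\ell$ is small.

\subsection{Transplanting test functions}

\begin{lem}\label{lem:compare}
For each $K$ there are $c,C>0$ with the following property. Let $x\in\overline\Omega$, $\fm=(P,\Pi)$, $R\ge1$ and $\eta>0$ satisfy $|P|\le K$ and
\begin{equation}\label{eq:close}
\ell+|J_\ell(x)-\fm|\le\eta,\qquad \eta R^{k+2}\le c .
\end{equation}
Then there are a real function $\varphi$ and a volume-preserving diffeomorphism $\Phi$, with $|\Phi(y)-y|\le C\eta R^2\le\frac12$, such that
\[
v(y)=Tu(y)=\ell^{d/2}e^{i\varphi(y)}u(x+\ell\Phi(y))
\]
maps the elements of the domain of $q_\ell$ supported in $x+\ell\Phi(\cB(0,3R))$ onto the elements of the domain of $q_\fm$ supported in $\cB(0,3R)$. Moreover $\|v\|=\|u\|$ and
\begin{equation}\label{eq:compare}
|q_\ell(u)-q_\fm(v)|\le C\eta R^{k+2}\big(q_\fm(v)+\|v\|^2\big).
\end{equation}
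If $x\in\Sigma$ is fixed and $\fm=\fm_x$, one can take $\eta=\mathcal O(\ell)$, and the two energy densities, written in the variable $y$, differ by at most
\begin{equation}\label{eq:weighted}
C\ell\langle y\rangle^{k+2}\big(|(-i\nabla+\bA_P)v|^2+|v|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $r_0=\dist(x,\partial\Omega)/\ell$. If $r_0\ge5R$, then both $\Pi$ and $(\Omega-x)/\ell$ contain $\cB(0,4R)$, and we take $\Phi=\mathrm{Id}$.

Otherwise $\Pi=\{y\cdot\nn<r\}$ with $|r-r_0|\le C\eta R^2$ and $|\nn-\nn(x)|\le C\eta R$. In $\cB(0,4R)$, the set $(\Omega-x)/\ell$ is then given by $y\cdot\nn<r+g(y')$, where $y'$ is the component of $y$ orthogonal to $\nn$, and
\[
|g|\le C\eta R^2,\qquad|\nabla g|\le C\eta R .
\]
We take $\Phi(y)=y+g(y')\nn$.

By \eqref{eq:taylor}, the rescaled potential in the radial gauge is $\bA_P+\mathcal O(\eta R^{k+2})$. Since $|\bA_P|\le C\langle y\rangle^{k+1}$ and $|\nabla\bA_P|\le C\langle y\rangle^k$, the same holds for its pull-back by $\Phi$. Also $\rd\Phi=\mathrm{Id}+\mathcal O(\eta R)$. Expanding the square gives \eqref{eq:compare}.

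For a tangent model, either $\Phi=\mathrm{Id}$, or $|g|\le C\ell|y|^2$ and $|\nabla g|\le C\ell|y|$. The potentials then differ by $\mathcal O(\ell|y|^{k+2})$, which gives \eqref{eq:weighted}.
\end{proof}

The next three lemmas apply this comparison.

\begin{lem}\label{lem:piece}
Fix $L\ge1$ and let $Z_\ell$ be as in Lemma \ref{lem:coercive}. Let $R$ be large, $\|u\|=1$ and $q_\ell(u)\le L$. Then there is $x\in Z_\ell\cap\supp u$ such that every model $\fm$ satisfying \eqref{eq:close} obeys
\[
E(\fm)\le q_\ell(u)+C(R^{-2}+\eta R^{k+2}).
\]
The constant $C$ does not depend on $u$, $R$, $\eta$ or $\ell$.
\end{lem}

\begin{proof}
Apply \eqref{eq:IMS} to a lattice partition of unity whose supports have diameter at most $R\ell$. Some piece $\chi_iu\neq0$ has Rayleigh quotient at most $q_\ell(u)+CR^{-2}<4L$. By \eqref{eq:coercive}, its support contains a point $x\in Z_\ell$. Now use $T(\chi_iu)$ as a test function for $q_\fm$.
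\end{proof}

\begin{lem}\label{lem:glue}
Let $x^1,\dots,x^p$ have mutual distances at least $8R\ell$, and let each pair $(x^i,\fm_i)$ satisfy the hypotheses of Lemma \ref{lem:compare}. Suppose that $q_\ell(u)\ge\Lambda\|u\|^2$ for all $u$ vanishing on $\bigcup_i\cB(x^i,R\ell)$. Then
\[
\min\{\Lambda,E_n(\fm_1,\dots,\fm_p)\}\le\mu_n(\ell)+C(R^{-2}+\eta R^{k+2})(1+\mu_n(\ell)).
\]
\end{lem}

\begin{proof}
Take $\chi_0^2+\dots+\chi_p^2=1$ with gradients $\mathcal O(1/R\ell)$, where for $i\ge1$ the function $\chi_i$ equals $1$ on $\cB(x^i,R\ell)$ and is supported in $\cB(x^i,2R\ell)$. The map $u\mapsto(\chi_0u,T_1\chi_1u,\dots,T_p\chi_pu)$ is an isometry. By \eqref{eq:IMS} and \eqref{eq:compare},
\[
\Lambda\|\chi_0u\|^2+\sum_{i\ge1}q_{\fm_i}(T_i\chi_iu)\le q_\ell(u)+C(R^{-2}+\eta R^{k+2})\big(q_\ell(u)+\|u\|^2\big).
\]
The $n$-th min-max value of $\Lambda\|\cdot\|^2\oplus q_{\fm_1}\oplus\dots\oplus q_{\fm_p}$ is $\min\{\Lambda,E_n\}$. It remains to let $u$ range over the span of the first $n$ eigenfunctions.
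\end{proof}

\begin{lem}\label{lem:tangent}
Let $x^1,\dots,x^p$ be distinct points of $\Sigma$, and let $\Lambda,R_0,r_0>0$. Suppose that, for small $\ell$, we have $q_\ell(u)\ge\Lambda\|u\|^2$ whenever $u$ is supported in one of the shells $\{R_0\ell\le|x-x^i|\le r_0\}$. If $E_n(\fm_{x^1},\dots,\fm_{x^p})<\Lambda$, then
\[
\mu_n(\ell)\le E_n(\fm_{x^1},\dots,\fm_{x^p})+C\ell .
\]
\end{lem}

\begin{proof}
Let $v$ have compact support and vanish on $\cB(0,R_0+1)$. Transplanting $v$ by $T^{-1}$ and letting $\ell\to0$, we get $q_{\fm_{x^i}}(v)\ge\Lambda\|v\|^2$. By Persson's theorem and Agmon's estimates \cite[Appendix B]{FH}, the spectrum of $q_{\fm_{x^i}}$ below $\Lambda$ is discrete, and the corresponding eigenfunctions and their magnetic gradients decay exponentially in $L^2$.

Cut off the first $n$ eigenfunctions of the direct sum at the radius $R=\ell^{-1/(k+4)}$. This causes errors $\mathcal O(\ell^\infty)$. Transplanting them costs $\mathcal O(\ell)$ by \eqref{eq:weighted}, and the min-max principle concludes.
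\end{proof}

\section{Asymptotics of the eigenvalues}\label{sec:3}

\subsection{Smooth fields}
The lower bound below is a concentration-compactness argument.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
\emph{i) Upper bound.} Given a limit configuration, choose an $n$-dimensional space of compactly supported test functions that nearly realizes $E_n(\fm_1,\dots,\fm_p)$. Transplant it by Lemma \ref{lem:compare} with $R$ fixed. For large $j$ the $p$ components have disjoint supports, and the errors tend to zero. Hence $\liminf\mu_n(\ell_j)\le E_n(\fm_1,\dots,\fm_p)$.

A tangent model is a limit configuration of every sequence. Therefore $\mu_n$ is bounded as $\ell\to0$. It is bounded below by Lemma \ref{lem:coercive}.

\emph{ii) Lower bound.} Pass to a subsequence along which $\mu_n(\ell_j)$ tends to its lower limit $\mu$, and fix $\mu<\Lambda'<\Lambda$. We build a configuration, starting from the empty one. As long as possible, and at most $n$ times, we extract a subsequence and add points $x_j^i$, at distance $\gg\ell_j$ from the previous ones, such that $J_{\ell_j}(x^i_j)\to\fm_i$ with $E(\fm_i)<\Lambda$.

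If this succeeds $n$ times, then $E_n(\fm_1,\dots,\fm_n)<\Lambda$. Suppose instead that it stops after $p<n$ steps. Choose $R_j\to\infty$ so slowly that the points $x^i_j$ are $8R_j\ell_j$ apart and \eqref{eq:close} holds with $\eta_jR_j^{k+2}\to0$.

We claim that, for large $j$, $q_{\ell_j}(u)\ge\Lambda'\|u\|^2$ for all $u$ vanishing on the balls $\cB(x_j^i,R_j\ell_j)$. If not, Lemma \ref{lem:piece} with a large fixed $R$ provides, along a subsequence, points $x_j\in Z_{\ell_j}$ outside these balls. The models $J_{\ell_j}(x_j)$ are bounded, so a further subsequence converges to some $\fm$. The lemma gives $E(\fm)\le\Lambda'+CR^{-2}<\Lambda$. The construction could then be continued, which is a contradiction.

Lemma \ref{lem:glue} now gives $\min\{\Lambda',E_n(\fm_1,\dots,\fm_p)\}\le\mu$, and so $E_n(\fm_1,\dots,\fm_p)\le\mu$. In both cases we have found a limit configuration with $E_n<\Lambda$, and $\Lambda>\mu$ was arbitrary.
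\end{proof}

\subsection{Models attached to an analytic field}
We now assume the hypotheses of Theorem \ref{thm:analytic}. A set or a map is called \emph{definable} if it is globally subanalytic. We use the following facts from \cite{vdD,DM}.
\begin{itemize}
\item[(D1)] Semialgebraic sets and bounded semianalytic sets are definable. So is any set described from definable sets by Boolean operations and quantifiers over $\R$.
\item[(D2)] A definable set has finitely many connected components.
\item[(D3)] If $X$ is definable and $z\in\overline X\setminus X$, there is a definable path $(0,1)\to X$ which tends to $z$ at $0$.
\item[(D4)] A definable function of $t\in(0,1)$ is, near $0$, continuous and either constant or strictly monotone. It either vanishes near $0$ or is equivalent to $ct^r$ with $c\neq0$ and $r\in\mathbb Q$.
\end{itemize}
By (D1), the sets $\Sigma$, $\Sigma_0$, $\cM$ and the map $(x,\ell)\mapsto J_\ell(x)$ are definable. By (D2), $\Sigma_0$ is finite. The set $\cM$ is closed, by a diagonal argument.

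The key point is that the models in $\cM$ appear for \emph{every} small $\ell$, and at many distant places.

\begin{lem}\label{lem:definable}
Given $K$ and $n$, there are $\theta\in(0,1)$ and $\zeta_0>0$ such that:
\begin{itemize}
\item[(a)] If $|P_{x,\ell}|\le K$ and $\ell\le\zeta\rho(x)$ with $\zeta<\zeta_0$, then $|J_\ell(x)-\fm|\le\zeta^\theta$ for some $\fm\in\cM$.
\item[(b)] If $\fm=(P,\Pi)\in\cM$, $|P|\le K$ and $\ell<\zeta_0$, there are $x^1,\dots,x^n\in\overline\Omega$ with
\[
|J_\ell(x^i)-\fm|\le\ell^\theta,\qquad|x^i-x^{i'}|\ge\ell^{1-\theta}\quad(i\ne i').
\]
\end{itemize}
\end{lem}

\begin{proof}
For (a), consider the supremum of $\min\{1,\dist(J_\ell(x),\cM)\}$ over the pairs $(x,\ell)$ in question, taken to be $0$ if there are none. This is a definable function of $\zeta$. It tends to $0$ by compactness and the definition of $\cM$, so (D4) applies. We prove (b) in three steps.

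\emph{Step 1. Each $\fm\in\cM$ is the limit of $J_\ell(x(\ell))$ along a definable path such that}
\begin{equation}\label{eq:path}
|x(\ell)-x_0|\sim c\,\ell^r,\qquad x_0\in\Sigma,\quad c>0,\quad 0<r<1 .
\end{equation}
Apply (D3) to the set of all $(x,\ell,\ell/\rho(x),J_\ell(x))$ at a point $(x_0,0,0,\fm)$ of its closure. By (D4) we can use $\ell$ as the parameter. This gives a definable path with $x(\ell)\to x_0$, $\ell/\rho(x(\ell))\to0$ and $J_\ell(x(\ell))\to\fm$. Since $P_{x(\ell),\ell}$ is bounded, $x_0\in\Sigma$.

If \eqref{eq:path} fails, then by (D4) the vector $(x(\ell)-x_0)/\ell$ has a finite limit $y$. By \eqref{eq:translate}, $\fm$ is the translate of $\fm_{x_0}$ by $y$. Also $x_0\notin\Sigma_0$, because $\rho(x(\ell))\gg\ell$. Thus $x_0$ is not isolated in that one of the sets $\Sigma\cap\Omega$, $\Sigma\cap\partial\Omega$ which contains it. By (D3) and (D4), this set contains a definable path $z(\ell)$ with $|z(\ell)-x_0|=\ell^{1/2}$. Clearly $J_\ell(z(\ell))\to\fm_{x_0}$. Replace $x(\ell)$ by the point of $\overline\Omega$ nearest to $z(\ell)+\ell y$. By \eqref{eq:translate} the limit model is again $\fm$, and \eqref{eq:path} holds with $r=1/2$.

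\emph{Step 2. Many copies.} For $a>0$ we have $P_{x,\ell}(y)=a^kP_{x,a\ell}(y/a)$ and $\Pi_{x,\ell}=a\Pi_{x,a\ell}$. Hence
\[
J_\ell(x(a\ell))\longrightarrow\big(a^kP(\cdot/a),\,a\Pi\big)\qquad(\ell\to0),
\]
and this limit tends to $\fm$ as $a\to1$. For $a\ne a'$, \eqref{eq:path} gives $|x(a\ell)-x(a'\ell)|\ge c'\ell^r\gg\ell$. Define
\[
\omega(\fm,\ell)=\inf_{x^1,\dots,x^n}\ \max\Big\{\max_i|J_\ell(x^i)-\fm|,\ \max_{i\neq i'}\frac{\ell}{|x^i-x^{i'}|}\Big\}.
\]
Taking $n$ distinct values of $a$ close to $1$, we see that $\omega(\fm,\ell)\to0$ as $\ell\to0$.

\emph{Step 3. Uniformity.} The function $\omega$ is $1$-Lipschitz in $\fm$. So the convergence is uniform on the compact set $\cM\cap\{|P|\le K\}$. The supremum of $\omega(\cdot,\ell)$ over this set is definable. By (D4) it is less than $\ell^\theta$ for some $\theta>0$ and all small $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:analytic}}
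For $x\in\Sigma$, either $x\in\Sigma_0$ or $\fm_x\in\cM$. Hence $\Lambda_n<\infty$. Put $L=\Lambda_n+1$ and $\Lambda_*=\min\{\Lambda_\infty,L\}$. Let $K$ and $Z_\ell$ be given by Lemma \ref{lem:coercive}, let $\theta$ be given by Lemma \ref{lem:definable}, and put $\theta'=2\theta/(k+4)$.

\emph{i) Lower bound.} We first show that, for small $\zeta$ and $\ell\le\zeta$,
\begin{equation}\label{eq:exterior}
q_\ell(u)\ge(\Lambda_*-C\zeta^{\theta'})\|u\|^2\qquad\text{if }\supp u\subset\{\rho\ge\ell/\zeta\}.
\end{equation}
We may assume $\|u\|=1$ and $q_\ell(u)\le L$. Take the point $x$ given by Lemma \ref{lem:piece} with $R=\zeta^{-\theta/(k+4)}$, and then the model $\fm\in\cM$ given by Lemma \ref{lem:definable}(a). Condition \eqref{eq:close} holds with $\eta=2\zeta^\theta$. Thus $\Lambda_\infty\le E(\fm)\le q_\ell(u)+C\zeta^{\theta'}$, which proves \eqref{eq:exterior}.

Now apply Lemma \ref{lem:glue} to the points of $\Sigma_0$ and their tangent models, with $R=\ell^{-1/(k+4)}$ and $\eta=C\ell$. Its hypothesis is \eqref{eq:exterior} with $\zeta=1/R$. Since $\min\{\Lambda_*,E_n((\fm_x)_{x\in\Sigma_0})\}=\Lambda_n$, we obtain
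\[
\mu_n(\ell)\ge\Lambda_n-C\ell^{\theta'/(k+4)} .
\]

\emph{ii) Upper bound when $\Lambda_n<\Lambda_\infty$.} Here $\Lambda_n<\Lambda_*$. By \eqref{eq:exterior} with a small fixed $\zeta$, Lemma \ref{lem:tangent} applies to $\Sigma_0$. It gives $\mu_n(\ell)\le\Lambda_n+C\ell$.

\emph{iii) Upper bound when $\Lambda_n=\Lambda_\infty$.} Let $R$ be large, and choose $\fm\in\cM$ with $E(\fm)<\Lambda_\infty+R^{-2}$. The localization formula for $q_\fm$ provides a normalized $v$, whose support has diameter at most $R$, such that
\begin{equation}\label{eq:v}
q_\fm(v)\le\Lambda_\infty+CR^{-2}.
\end{equation}
The constant $C$ depends only on $d$.

To use Lemma \ref{lem:definable}(b), we recenter $\fm$. Let $(x_j,\ell_j)$ be a sequence defining $\fm$ as an element of $\cM$, and transplant $v$ to functions $u_j$ along it. For large $j$ we have $q_{\ell_j}(u_j)\le L$, so $\supp u_j$ contains a point $x_j'\in Z_{\ell_j}$. Along a subsequence, $(x_j'-x_j)/\ell_j\to y\in\supp v$. By \eqref{eq:translate}, the translate of $\fm$ by $y$ lies in $\cM\cap\{|P|\le K\}$. After this translation and a change of gauge, we may assume that $\fm\in\cM\cap\{|P|\le K\}$ and $\supp v\subset\overline{\cB}(0,R)$.

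Given a small $\ell$, do this with $R=\ell^{-\theta/(k+4)}$. Transplant $v$ to the $n$ points of Lemma \ref{lem:definable}(b), using $\eta=2\ell^\theta$. The copies have disjoint supports, since $8R\ell\le\ell^{1-\theta}$. By \eqref{eq:compare} and \eqref{eq:v}, $\mu_n(\ell)\le\Lambda_\infty+C\ell^{\theta'}$.

We have shown that $\mu_n(\ell)$ tends to $\Lambda_n$ at a power rate. Finally $\Lambda_n>0$ by Lemma \ref{lem:coercive}. \qed

\section{Degenerate zeros in the plane}\label{sec:4}

In this section $d=2$ and $k\ge1$. If a model has a field depending only on $\tau$ and a domain invariant under translations in the other variable, a Fourier transform reduces it to a family of operators in $\tau$. Its spectrum is then purely essential, so $E_n=E$ for all $n$.

\subsection{The one-dimensional operators}

\begin{lem}\label{lem:attained}
If $\nu<\infty$, the infimum \eqref{eq:S} is attained.
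\end{lem}

\begin{proof}
The polynomial $p=\xi+\sA(\sigma,\cdot)$ has leading term $\beta\tau^{k+1}/(k+1)$. It has no term of degree $k$, because $b_1=0$. Since $\nu<\infty$, its norm tends to infinity with $|\sigma|+|\xi|$.

It follows that $\sum_j|p^{(j)}(\tau_0)|\to\infty$ uniformly in $\tau_0$. Indeed, a bound on this sum bounds $\tau_0=p^{(k)}(\tau_0)/(k!\beta)$, and hence all the coefficients of $p$.

The lowest Neumann eigenvalue of $D_\tau^2+p^2$ on $(0,1)$ tends to infinity with the norm of $p$. Otherwise a sequence of normalized ground states would converge uniformly to a nonzero function whose product with a nonzero polynomial vanishes. Cutting $\R$ into unit intervals, we conclude that the continuous function minimized in \eqref{eq:S} tends to infinity at infinity.
\end{proof}

\begin{lem}\label{lem:constants}
We have $\varrho(a,\xi)\ge\varrho(0,0)=\rS_1$ for all $a\le0$ and $\xi\in\R$. Moreover $\rS_0<0.57$ and $\rS_1\ge0.6$.
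\end{lem}

\begin{proof}
The first statement is known for $a=0$ \cite{FP}; here is a direct argument. Let $p=\xi+\tau^3/3-a\tau$ with $a\le0$. Since $p'\ge\tau^2$, the set $\{|p|<r\}$ is an interval $I$ with $|I|^3/12\le\int_I\tau^2\,\rd\tau\le2r$. Equality holds for $p=\tau^3/3$. Thus the symmetric decreasing rearrangement $u^*$ of $|u|$ satisfies $\|pu\|\ge\|\tau^3u^*/3\|$. As $\|u'\|\ge\|(u^*)'\|$, we get $\varrho(a,\xi)\ge\varrho(0,0)$.

Next, let $u^2$ be the centered Gaussian density of variance $a=3/5$. Then
\[
\rS_0\le\|u'\|^2+\|(\tau^3/3-a\tau)u\|^2=\frac1{4a}+\frac{2a^3}3=\frac5{12}+\frac{18}{125}<0.57 .
\]
Finally, take $w=(3\tau+\tau^3)/5$. The inequality $\|u'+wu\|^2\ge0$ shows that $\varrho(0,0)$ is at least the minimum of
\[
\frac{\tau^6}9+w'-w^2=\frac35+\frac{\tau^2}{225}\,(54-54\tau^2+16\tau^4).
\]
The last factor is positive, so this minimum is $3/5$.
\end{proof}

\subsection{Localization}

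\begin{lem}\label{lem:Z}
Near a non-degenerate point $x\in\Sigma$, the set $Z_\ell$ is contained in $\cB(x,C\ell)$. Near a degenerate point, it is contained in $\{|t-\phi(s)|\le C\ell\}$, and also in $\{|s|\le C\ell^{1/\nu}\}$ if $\nu<\infty$.
\end{lem}

\begin{proof}
On $Z_\ell$ we have $|\partial^\alpha\BB|\le C\ell^{k-|\alpha|}$ for $|\alpha|\le k$. The differential at $x$ of the map $(\partial^\alpha\BB)_{|\alpha|=k-1}$ has kernel $\{y:y\cdot\nabla\BB^x\equiv0\}$. This kernel is trivial when $x$ is non-degenerate, which gives the first claim.

At a degenerate point, the bound on $\partial_t^{k-1}\BB$ gives $|t-\phi(s)|\le C\ell$. Taylor's formula in $t$ then gives $|b_j(s)|\le C\ell^j$ for all $j$. Choosing $j$ with $o_j=j\nu$ proves the last claim.
\end{proof}

We can now compute $\Lambda_\infty$ for every analytic planar field with zeros. For a degenerate point $x$, let $I_x$ be the union of those half-lines $\pm[0,\infty)$ with the following property: as $s\to0^\pm$, the point $(s,\phi(s))$ lies in $\Omega$ and, if $\nu<\infty$, its distance to $\partial\Omega$ is $\gg|s|^\nu$. Thus $I_x=\R$ for $x\in\Omega$. If $x\in\partial\Omega$ and $\partial\Omega$ is tangent to $\gamma_x$ at $x$, let $F_x^\partial$ be the polynomial obtained by using $\partial\Omega$ in place of $\gamma_x$ in Notation \ref{nota:newton}.

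\begin{prop}\label{prop:boundary}
Under the hypotheses of Theorem \ref{thm:analytic}, the set $\cM$ consists of the translates of the models
\[
(F_x(\sigma,\cdot),\R^2),\quad\sigma\in I_x,\qquad\text{and}\qquad(F_x^\partial(\sigma,\cdot),\Pi_x),\quad\sigma\in\R,
\]
where $x$ runs over the degenerate points, and the second family occurs only when $F^\partial_x$ is defined.
\end{prop}

\begin{proof}
By \eqref{eq:path} and the finiteness of $\Sigma_0$, the set $\cM$ consists of the limits of $J_\ell(x(\ell))$ with $x(\ell)\to x\in\Sigma$ and $|x(\ell)-x|\gg\ell$. By Lemma \ref{lem:Z}, $x$ is degenerate and $x(\ell)$ is within $\mathcal O(\ell)$ of $\gamma_x$. If the limit domain is a half-plane, then $x(\ell)$ is also within $\mathcal O(\ell)$ of $\partial\Omega$, so the two curves are tangent at $x$.

After a translation of the model, $x(\ell)=(s,\phi(s))$ lies on $\gamma_x$ in the whole-plane case and on $\partial\Omega$ in the half-plane case. We use the $\phi$, $b_j$ and $\nu$ of that curve. If $\nu<\infty$, then $b_j(s)=\mathcal O(\ell^j)$, so $s\ell^{-1/\nu}$ tends to some $\sigma$ along a subsequence. Since $\phi(s+\ell y)=\phi(s)+o(\ell)$ for bounded $y$, the rescaled field tends to $F_x(\sigma,\tau)$ or $F^\partial_x(\sigma,\tau)$. If $\nu=\infty$, the $b_j$ with $j\ge1$ vanish identically and the limit is $\beta\tau^k$.

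In the whole-plane case, $\dist(x(\ell),\partial\Omega)\gg\ell$, and $\ell\ge c|s|^\nu$ if $\nu<\infty$. This distance behaves like a power of $|s|$ by (D4). Hence the half-line containing $s$ lies in $I_x$.

Conversely, take $s=\sigma\ell^{1/\nu}$ with $\sigma\neq0$, or let $s\to0$ slowly enough if $\nu=\infty$. The value $\sigma=0$ is included because $\cM$ is closed, and the translates are included by \eqref{eq:translate}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}
Since $\Sigma\subset Z_\ell$ for all small $\ell$, Lemma \ref{lem:Z} shows that the compact set $\Sigma$ is discrete, hence finite.

\subsubsection{Change of variables}
Near a degenerate point $x$, set
\[
s=\ell y,\qquad t=\phi(s)+\ell\tau,\qquad\varepsilon=\ell^{1-1/\nu}.
\]
Let $u$ be supported in the part of a small fixed neighborhood of $x$ where $|s|\le C\ell^{1/\nu}$, that is, $|\varepsilon y|\le C$. There the change of variables has Jacobian $\ell^2$ and differential $\ell(\mathrm{Id}+\mathcal O(\ell^{1/\nu}))$. By the definition of $\delta(x)$,
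\[
\ell^{-k}\BB=F_x(\varepsilon y,\tau)+\mathcal O(\ell^\delta\langle\tau\rangle^{k+1}).
\]
Choose the gauge in which the $\tau$-component of the potential vanishes and the $y$-component vanishes on $\{\tau=0\}$. Then $u$ becomes a function $v$ of the same norm, and
\begin{equation}\label{eq:normal}
|q_\ell(u)-\fq_\varepsilon(v)|\le C\ell^\delta\big(\fq_\varepsilon(v)+\|\langle\tau\rangle^{k+2}v\|^2\big),
\end{equation}
where
\[
\fq_\varepsilon(v)=\|D_\tau v\|^2+\|(D_y+\sA(\varepsilon y,\tau))v\|^2 .
\]

\subsubsection{A G\aa rding inequality}
For such $v$, we claim that
\begin{equation}\label{eq:garding}
\rS(x)\|v\|^2\le\fq_\varepsilon(v)+C\varepsilon\big(\fq_\varepsilon(v)+\|\langle\tau\rangle^{k+1}v\|^2\big).
\end{equation}
The proof is an elementary version of the coherent state argument of \cite[Section 4.2]{DMR}. Take a real even $\chi\in C_c^\infty(\R)$ of norm one, and let $\chi_z(y)=\varepsilon^{1/4}\chi(\varepsilon^{1/2}(y-z))$. For each $z\in\R$, the Fourier transform in $y$ gives
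\begin{equation}\label{eq:frozen}
\rS(x)\|\chi_zv\|^2\le\|\chi_zD_\tau v\|^2+\|(D_y+\sA(\varepsilon z,\tau))\chi_zv\|^2 .
\end{equation}
Put $e_z=\sA(\varepsilon z,\tau)-\sA(\varepsilon y,\tau)$. Then
\[
(D_y+\sA(\varepsilon z,\tau))\chi_zv=\chi_z(D_y+\sA(\varepsilon y,\tau))v+(e_z\chi_z-i\chi_z')v .
\]
On the support of $v$ we have $\int\chi_z^2\,\rd z=1$, $\int\chi_z\chi_z'\,\rd z=0$ and
\[
\int(e_z^2\chi_z^2+\chi_z'^2)\,\rd z\le C\varepsilon\langle\tau\rangle^{2k+2},\qquad
\Big|\int e_z\chi_z^2\,\rd z\Big|\le C\varepsilon\langle\tau\rangle^{k+1}.
\]
The last bound holds because $\chi$ is even, so that the term of $e_z$ linear in $z-y$ has integral zero. Expanding the square in \eqref{eq:frozen} and integrating in $z$ proves \eqref{eq:garding}.

\subsubsection{Lower bound}
Let $u$ lie in the span of the first $n$ eigenfunctions, so that it satisfies \eqref{eq:agmon}. Cut $u$ off at the distance $\ell^{1-1/(k+4)}$ from each non-degenerate point, and at the distance $C\ell^{1/\nu}$, with $C$ large, from each degenerate point. By Lemma \ref{lem:Z} and \eqref{eq:agmon}, this changes $\|u\|^2$ and $q_\ell(u)$ by $\mathcal O(\ell^\infty)\|u\|^2$.

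Transform the pieces into functions $v_x$, by Lemma \ref{lem:compare} or by the change of variables above. By Lemma \ref{lem:Z}, the weights in \eqref{eq:weighted}, \eqref{eq:normal} and \eqref{eq:garding} are bounded by powers of $C(1+\dist(\cdot,Z_\ell)/\ell)$. They are therefore controlled by \eqref{eq:agmon}. As $\varepsilon\le\ell^\delta$, we get
\[
\sum_{x\text{ non-degenerate}}q_{\fm_x}(v_x)+\sum_{x\text{ degenerate}}\rS(x)\|v_x\|^2\le(\mu_n(\ell)+C\ell^\delta)\sum_{x\in\Sigma}\|v_x\|^2 .
\]
The map $u\mapsto(v_x)_x$ is linear and injective, and the $n$-th min-max value of the left side is $\Lambda_n$. Hence $\Lambda_n\le\mu_n(\ell)+C\ell^\delta$.

\subsubsection{Upper bound}
By \eqref{eq:coercive} and Lemma \ref{lem:Z}, the non-degenerate points satisfy the hypothesis of Lemma \ref{lem:tangent} for every $\Lambda$. Thus $\mu_n(\ell)\le E_n((\fm_x)_{x\text{ non-degenerate}})+C\ell$.

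At a degenerate point, let $(\sigma_*,\xi_*)$ realize \eqref{eq:S}, and let $u_*$ be the real normalized ground state, which is a Schwartz function. The polynomial
\[
G(\sigma)=\|u_*'\|^2+V(\sigma),\qquad V(\sigma)=\|(\xi_*+\sA(\sigma,\cdot))u_*\|^2,
\]
satisfies $G\ge\rS(x)$, with equality at $\sigma_*$. So $G(\sigma)\le\rS(x)+C(\sigma-\sigma_*)^2$ near $\sigma_*$. For a real normalized $\chi\in C_c^\infty(\R)$, put $f(y)=\varepsilon^{1/4}\chi(\varepsilon^{1/2}(y-\sigma_*/\varepsilon))$ and $v=e^{i\xi_*y}f(y)u_*(\tau)$. Then
\begin{equation}\label{eq:quasi}
\fq_\varepsilon(v)=\|f'\|^2+\int f(y)^2G(\varepsilon y)\,\rd y\le\rS(x)+C\varepsilon .
\end{equation}
Take $n$ functions $\chi$ with disjoint supports, and cut off at $|\tau|=\ell^{-1/2}$ at a cost $\mathcal O(\ell^\infty)$. Then \eqref{eq:normal} gives $\mu_n(\ell)\le\rS(x)+C\ell^\delta$. \qed

\subsection{Double points}

\begin{proof}[Proof of Corollary \ref{cor:double}]
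Here $b_1=0$ and $b_2(s)\sim cs^m$ with $c\neq0$. Therefore
\[
\nu=m/2,\qquad F_x=\beta\tau^2+c\sigma^m,\qquad\delta=\min\{2/m,\,1-2/m\}.
\]
Near $x$ we have $\BB(s,\phi(s)+t)=b_2(s)+(\beta+o(1))t^2$. So $\BB$ changes sign exactly when $-c\sigma^m/\beta$ takes positive values, and in that case it takes all of them. By scaling and Lemma \ref{lem:constants}, $\rS(x)=|\beta|^{1/2}\rS_0$ in that case, and $\rS(x)=|\beta|^{1/2}\rS_1$ otherwise. Theorem \ref{thm:plane} with $\ell=h^{1/4}$ gives the asymptotics.

For optimality, let $m\ge4$, and take $\BB=e^{-Ns}(t^2-s^m)$ on the unit disc, with $N>0$. Then $\phi=0$ and $\sA=\tau^3/3-\sigma^m\tau$. Since $\rS_0<\rS_1$, we can choose a minimizer with $\sigma_*>0$. In a suitable gauge, the rescaled potential is exactly
\[
e^{-N\ell^{2/m}\sigma}\,(\xi_*+\sA(\sigma,\tau))\,\rd y,\qquad\sigma=\varepsilon y .
\]
The energy of $f(y)u_*(\tau)$ is given by \eqref{eq:quasi}, with $V(\sigma)$ multiplied by $e^{-2N\ell^{2/m}\sigma}$. As $V(\sigma_*)>0$, we obtain for small $\ell$
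\[
\mu_1(\ell)\le\rS_0+C\varepsilon-c'N\ell^{2/m},
\]
where $C$ and $c'>0$ do not depend on $N$. Since $m\ge4$, we have $\varepsilon\le\ell^{2/m}$. For large $N$, therefore, $\lambda_1(h)\le\rS_0h^{3/2}-h^{3/2+1/(2m)}$ for all small $h$.
\end{proof}

\subsection{A smooth field without a limit}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Choose a smooth $\chi:\R\to[0,1]$, supported in $[1,3]$ and equal to $1$ near $2$, with $\chi'\neq0$ wherever $0<\chi<1$. For numbers $\eta_j\in(0,1]$ to be chosen, let
\[
\BB(s,t)=t^2+f(s),\qquad f(s)=e^{-1/s^2}\Big(1-\sum_{j\ge1}(1+\eta_j)\chi(4^js)\Big).
\]
The terms of the sum have disjoint supports, and its derivatives grow at most polynomially in $1/s$. So $f$ is smooth and flat at $0$. Its other zeros are simple. Hence $k=2$, $\Sigma=\{0\}$ and $\fm_0=(\tau^2,\R^2)$. Applying Theorem \ref{thm:smooth} to a sequence that realizes the upper limit, we get $\limsup\mu_n\le E_n(\fm_0)=\rS_1$.

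\emph{i) A sequence with low energy.} Fix $a>0$, let $s_j=2\cdot4^{-j}$, and define $\ell_j$ by $a\ell_j^2=\eta_je^{-1/s_j^2}$. Near $s_j$ we have $f=-\eta_je^{-1/s^2}$. Thus
\[
f(s_j)/\ell_j^2=-a,\qquad f'(s_j)/\ell_j=-2a\ell_js_j^{-3}\to0,\qquad f''(s_j)\to0 .
\]
So $J_{\ell_j}(s_j,0)\to(\tau^2-a,\R^2)$, and Theorem \ref{thm:smooth} gives $\liminf\mu_n\le\inf_\xi\varrho(a,\xi)$. As $a>0$ is arbitrary, $\liminf\mu_n\le\rS_0$.

\emph{ii) A sequence with high energy.} We choose the $\eta_j$ inductively, starting from $\eta_1=1$. The numbers $\eta_1,\dots,\eta_j$ determine $\BB$ on $U_j=\overline\Omega\cap\{s\ge3\cdot4^{-j-1}\}$. The minimum $c_j$ of $|\BB|+|\nabla\BB|$ on $U_j$ is positive. Put $\ell_j'=\min\{1,c_j\}/j$, and require $\eta_i\le(\ell'_j)^3$ for all $i>j$. Then
\[
|P_{x,\ell_j'}|\ge cj\quad\text{on }U_j,\qquad\BB\ge-(\ell_j')^3\quad\text{on }\overline\Omega\setminus U_j .
\]

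Suppose that $J_{\ell_j'}(x_j)\to(P,\Pi)$ along a subsequence. Then $x_j\to0$, so $\Pi=\R^2$ and $P$ is $\tau^2$ plus an affine function. For each fixed $y\in\R^2$, \eqref{eq:translate} shows that $x_j+\ell_j'y\notin U_j$ for large $j$. By \eqref{eq:taylor}, $P(y)\ge0$. Therefore $P=(\tau-\tau_0)^2-a$ with $a\le0$, and $E(P,\Pi)\ge\rS_1$ by Lemma \ref{lem:constants}. Theorem \ref{thm:smooth} gives $\liminf_j\mu_1(\ell_j')\ge\rS_1$.

Altogether, for every $n\ge1$,
\[
\liminf_{h\to0}h^{-3/2}\lambda_n(h)\le\rS_0<0.57<0.6\le\rS_1=\limsup_{h\to0}h^{-3/2}\lambda_n(h).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDP} V.~Bonnaillie-No\"el, M.~Dauge and N.~Popoff, \emph{Ground state energy of the magnetic Laplacian on corner domains}, M\'em. Soc. Math. Fr. 145 (2016).

\bibitem{DMR} M.~Dauge, J.-P.~Miqueu and N.~Raymond, \emph{On the semiclassical Laplacian with magnetic field having self-intersecting zero set}, J. Spectr. Theory 10 (2020); arXiv:1807.09028.

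\bibitem{DR} N.~Dombrowski and N.~Raymond, \emph{Semiclassical analysis with vanishing magnetic fields}, J. Spectr. Theory 3 (2013), 423--464.

\bibitem{vdD} L.~van den Dries, \emph{A generalization of the Tarski--Seidenberg theorem, and some nondefinability results}, Bull. Amer. Math. Soc. 15 (1986), 189--193.

\bibitem{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{FH} S.~Fournais and B.~Helffer, \emph{Spectral Methods in Surface Superconductivity}, Birkh\"auser, 2010.

\bibitem{FP} S.~Fournais and M.~Persson Sundqvist, \emph{A uniqueness theorem for higher order anharmonic oscillators}, J. Spectr. Theory 5 (2015), 235--249.

\bibitem{HK} B.~Helffer and Y.~A.~Kordyukov, \emph{Spectral gaps for periodic Schr\"odinger operators with hypersurface magnetic wells: analysis near the bottom}, J. Funct. Anal. 257 (2009), 3043--3081.

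\bibitem{HM88} B.~Helffer and A.~Mohamed, \emph{Caract\'erisation du spectre essentiel de l'op\'erateur de Schr\"odinger avec un champ magn\'etique}, Ann. Inst. Fourier 38 (1988), 95--112.

\bibitem{HM96} B.~Helffer and A.~Mohamed, \emph{Semiclassical analysis for the ground state energy of a Schr\"odinger operator with magnetic wells}, J. Funct. Anal. 138 (1996), 40--81.

\bibitem{HN} B.~Helffer and J.~Nourrigat, \emph{Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs}, Progr. Math. 58, Birkh\"auser, 1985.

\bibitem{Mi} J.-P.~Miqueu, \emph{Eigenstates of the Neumann magnetic Laplacian with vanishing magnetic field}, Ann. Henri Poincar\'e 19 (2018), 2021--2068.

\bibitem{Mo} R.~Montgomery, \emph{Hearing the zero locus of a magnetic field}, Comm. Math. Phys. 168 (1995), 651--675.

\bibitem{PK} X.-B.~Pan and K.-H.~Kwek, \emph{Schr\"odinger operators with non-degenerately vanishing magnetic fields in bounded domains}, Trans. Amer. Math. Soc. 354 (2002), 4201--4227.

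\bibitem{Sh1} Z.~Shen, \emph{The magnetic Laplacian with a higher-order vanishing magnetic field in a bounded domain}, arXiv:2505.03690 (2025).

\bibitem{Sh2} Z.~Shen, \emph{Exponential decays of Steklov eigenfunctions for the magnetic Laplacian}, arXiv:2511.14054 (2025).

\end{thebibliography}

\end{document}
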